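\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\p}{\mathbb P}
\newcommand{\height}{\mathrm H}
\newcommand{\Nm}{\mathrm N}
\newcommand{\W}{\mathcal W}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bn}{\mathbf n}
\newcommand{\bbn}{\bar{\mathbf n}}
\newcommand{\bm}{\mathbf m}
\newcommand{\bw}{\mathbf w}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fe}{\mathfrak e}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Prop}[theorem]{Proposition}
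\newtheorem{Cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[Projective Duffin-Schaeffer problem]{The projective Duffin-Schaeffer problem for the Euclidean height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Diophantine approximation in $\p^{n-1}(k_v)$, for a totally real field $k$, when the error is an arbitrary function of the height of Choi and Vaaler, which is Euclidean at the infinite places. For $n\ge5$ and every place $v$ we prove the analogue of the Duffin-Schaeffer conjecture, with an asymptotic formula for the number of solutions. For $n=4$ we need some extra divergence, and for $n=2$ the statement is false. The main tool is a large sieve inequality for the rational points of given height.
\end{abstract}

\maketitle

\section{Introduction}

A central aim of \emph{metric Diophantine approximation} is to decide when almost every point lies in infinitely many members of a family of balls with rational centres. If the radius is a decreasing function of the denominator then, by Khintchine's theorem, this happens exactly when the measures of the balls have a divergent sum. Duffin and Schaeffer \cite{DS} conjectured that, for reduced fractions, the same criterion holds for an arbitrary function of the denominator. This was proved by Pollington and Vaughan \cite{PV} in dimensions greater than one and by Koukoulopoulos and Maynard \cite{KM} in dimension one. A $p$-adic version, formulated by Haynes \cite{Haynes}, was proved by Kristensen and Laursen \cite{KL}, and Palmer \cite{Palmer} has partial results over number fields.

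In this paper we take up the corresponding problem in projective space, for the metric and the height used by Choi and Vaaler \cite{CV}. Let $k$ be a totally real number field. For a place $w$ let $|\cdot|_w$ be the module of $k_w$. Extend it to vectors by the Euclidean norm if $w$ is real and by the maximum norm if $w$ is finite. For a fixed place $v$ put
\begin{equation}\label{height}
\delta_v(\bx,\by):=\frac{|\bx\wedge\by|_v}{|\bx|_v|\by|_v},\qquad \height(\by):=\prod_w|\by|_w .
\end{equation}
These are the $[k:\Q]$-th powers of the quantities in \cite{CV}, which amounts only to a change of approximating function. Let $\mu_v$ be the probability measure on $\p^{n-1}(k_v)$ invariant under the linear isometries of $k_v^n$. The closed ball $B(\by,r)$ has measure $\asymp r^{n-1}$ for $0<r\le1$. Given $\psi:[1,\infty)\to[0,\infty)$, let $\W_v(\psi)$ be the set of $\bx\in\p^{n-1}(k_v)$ for which
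\begin{equation}\label{ineq}
\delta_v(\bx,\by)\le\psi(\height(\by))
\end{equation}
has infinitely many solutions $\by\in\p^{n-1}(k)$. Our starting point is the following result of Ghosh and Haynes \cite[Theorem 1.2]{GH}.

\begin{theorem}\label{thmGH}
Let $k=\Q$, let $v=p$ be finite and let $n\ge3$. Take the height of a primitive integer vector to be $\max|y_i|$, and assume that $\psi(q)=0$ whenever $p\mid q$. Then $\W_p(\psi)$ has full measure if
\begin{equation}\label{sum}
\sum_{q=1}^\infty q^{n-1}\psi(q)^{n-1}=\infty .
\end{equation}
\end{theorem}

The height defined in \cite{GH} is the one in \eqref{height}, but the proof there sorts vectors by their largest coordinate, and we have stated the theorem accordingly. With the height \eqref{height} the problem is of a different kind. Write $Q(\by)=y_1^2+\dots+y_n^2$. Over $\Q$ the points of a given height are now the primitive integer points on a single sphere $Q(\by)=N$, and $\psi$ may be chosen freely for each $N$. The series \eqref{sum} is no longer the criterion. Indeed, if $\psi(q)=q^{-n/(n-1)}$ at the integers prime to $p$ and $\psi=0$ elsewhere, then \eqref{sum} holds, while $\W_p(\psi)$ is null by the Borel-Cantelli lemma. To our knowledge no Duffin-Schaeffer theorem has been proved for this height.

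At a finite place there is also a local obstruction, since the height of a close approximation to $\bx$ remembers the square class of $Q(\bx)$. Let $K_v$ be the group of linear maps of $k_v^n$ which preserve both $Q$ and $|\cdot|_v$. We call the $K_v$-orbit of a point $\bx\in\p^{n-1}(k_v)$ with $Q(\bx)\ne0$ a \emph{cell}. If $v$ is real then the whole space is one cell. If $v$ is finite then the cells are compact and open, and they partition the complement of the null set $Q=0$. For a cell $\Omega$ put
\[
\Psi(T):=\sum_{\substack{\by\in\p^{n-1}(k)\\ \height(\by)\le T}}\frac{\mu_v\big(B(\by,\psi(\height(\by)))\cap\Omega\big)}{\mu_v(\Omega)},
\]
and let $\mathcal N(\bx,T)$ be the number of solutions of \eqref{ineq} with $\height(\by)\le T$. Our main result determines $\W_v(\psi)$ up to a null set, for every $\psi$.

\begin{theorem}\label{thm1}
Let $k$ be totally real, let $v$ be any place of $k$, let $n\ge5$ and let $\Omega$ be a cell. If $\Psi$ is bounded then $\W_v(\psi)\cap\Omega$ is null. Otherwise almost every $\bx\in\Omega$ lies in $\W_v(\psi)$ and satisfies
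\[
\mathcal N(\bx,T)=\Psi(T)+O\big(\Psi(T)^{\frac12+\frac1{n-2}}\log^3\Psi(T)\big)\qquad(T\to\infty).
\]
If $\psi(t)\ll1/t$ then the exponent $\frac12+\frac1{n-2}$ may be replaced by $\frac12$.
\end{theorem}

\noindent Over $\Q$ the criterion is easy to make explicit.

\begin{Cor}\label{cor1}
Let $k=\Q$ and $n\ge5$, and consider the series
\begin{equation}\label{sum2}
\sum_{N\in\N}N^{n/2-1}\psi(\sqrt N)^{n-1}.
\end{equation}
\begin{enumerate}
\item $\W_\infty(\psi)$ is null or full according as \eqref{sum2} converges or diverges.
\item Suppose that $\psi(t)\to0$. For almost every $\bx$, normalized by $|\bx|_p=1$, we have $\bx\in\W_p(\psi)$ if and only if the part of \eqref{sum2} with $N\in Q(\bx)\Z_p^{\times2}$ diverges.
\item Suppose that $\psi$ is constant on $[q,q+1)$ for each $q\in\N$. Then for every place $v$ the set $\W_v(\psi)$ is full if \eqref{sum} holds, and null otherwise.
\end{enumerate}
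\end{Cor}

\noindent Part (3) is the counterpart of Theorem \ref{thmGH}, with no condition at the multiples of $p$. Part (2) shows that cells cannot be avoided in general. For example, let $p$ be odd, let $\psi(\sqrt N)=N^{-1/2}$ when $N$ is a non-zero square modulo $p$, and let $\psi=0$ elsewhere. Then $0<\mu_p(\W_p(\psi))<1$.

For $n=4$ we lose an arbitrarily small power of the height.

\begin{theorem}\label{thm2}
Let $n=4$, and let $k$, $v$ and $\Omega$ be as in Theorem \ref{thm1}. For every $\eps>0$ and almost every $\bx\in\Omega$,
\[
\mathcal N(\bx,T)=\Psi(T)+O\big(T^\eps(1+\Psi(T))^{5/6}\big).
\]
In particular $\W_v(\psi)$ has full measure in $\Omega$ if, for some $\theta>0$, we have $\Psi(T)\ge T^\theta$ for arbitrarily large $T$.
\end{theorem}

\noindent This loss does not affect Hausdorff dimension.

\begin{Cor}\label{cor2}
Suppose that $\psi(t)\to0$, and let $s_0$ be the infimum of the $s>0$ for which the sum of $\psi(\height(\by))^s$ over $\by\in\p^{n-1}(k)\cap\Omega$ converges. If $n\ge4$ then $\W_v(\psi)\cap\Omega$ has Hausdorff dimension $\min(s_0,n-1)$. If $n\ge5$ and $0<s<n-1$ then its $s$-dimensional Hausdorff measure is zero or infinite according as this sum converges or diverges.
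\end{Cor}

We show in \S\ref{n=2} that the zero-full law of Theorem \ref{thm1} fails for $k=\Q$ and $n=2$, at every place. It is natural to expect such a law for all $n\ge3$, and we fall short of this. We prove nothing for $n=3$, and we cannot remove the extra divergence for $n=4$. Our estimates involve automorphic $L$-functions at the point $n/2-1$. This lies in the region of absolute convergence for $n\ge5$, on its edge for $n=4$, and at the centre of the critical strip for $n=3$.

Finally we comment on the method. The closest earlier work known to us concerns a single sphere over $\Q$, at the real place. Following Bourgain, Rudnick and Sarnak \cite{BRS} for $n=3$, Sardari \cite{Sardari} used theta lifts to bound the variance of the number of its points in a random cap. His bound loses a factor $N^\eps$, and for odd $n$ and general $N$ it assumes the Lindel\"of hypothesis. We also use theta lifts, but we need to control the correlations between different spheres, with no loss at all. For this we prove a large sieve inequality (Proposition \ref{sieve}). It combines the Rallis inner product formula with estimates for Poincar\'e series, which are modelled on those in \cite{DI} and \cite[Chapter 3]{Iwaniec}.

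\section{Projective Duffin-Schaeffer Theorem}

\subsection{Basic setup}
Until \S\ref{n=2} we assume that $n\ge4$. Implied constants may depend on $k,n,v,\Omega$ and $\eps$. For a finite place $w$ let $\cO_w$ be the ring of integers of $k_w$ and $q_w$ the size of its residue field.

If $v$ is finite, fix a vector $\bx_0$ of norm one which represents a point of $\Omega$. The map $(\kappa,t)\mapsto t\kappa\bx_0$ from $K_v\times k_v^\times$ to $k_v^n$ is a submersion, so $\Omega$ is indeed open. Fix a sufficiently large power $L_0$ of $q_v$, so that in particular $\Omega$ is a union of balls of radius $1/L_0$. We recall that if $|\by|_v=1$ and $r<1$ then $B(\by,r)$ is the image of $\{\bx:|\bx-\by|_v\le r\}$ (cf.\ \cite[Proposition 2.1]{GH}).

Consider pairs $(\beta,\fa)$, where $\fa$ is a fractional ideal and $\beta\in\fa^2$ is totally positive. Identify $(\beta,\fa)$ with $(t^2\beta,t\fa)$ for $t\in k^\times$. We call an equivalence class $\tau$ a \emph{type}, and we put $N_\tau=\Nm(\beta\fa^{-2})\in\N$. Only finitely many types have a given norm $N_\tau$. The type of $\by\in\p^{n-1}(k)$ is the class of $(Q(\by),\fa_\by)$, where $\fa_\by$ is the ideal generated by the coordinates. Let $R_\tau$ be the set of points of type $\tau$. All of them have height $N_\tau^{1/2}$. Over $\Q$ a type is just a positive integer $N$. The following count is classical.

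\begin{Prop}\label{count}
Let $E\subseteq\p^{n-1}(k_v)$ be a fixed compact open set. If $R_\tau\cap E$ is non-empty then its cardinality is $\asymp N_\tau^{n/2-1}$ for $n\ge5$, and is $N_\tau^{1+o(1)}$ for $n=4$. If $k=\Q$, $n\ge5$ and $N$ is large, then $R_N$ is non-empty, and for $v=p$ it meets $\Omega$ if and only if $N\in Q(\bx_0)\Z_p^{\times2}$.
\end{Prop}

\begin{proof}
The number of $\by\in\fa^n$ with $Q(\by)=\beta$ which satisfy a fixed congruence condition at $v$ is a Fourier coefficient of a theta series of weight $n/2$. By the Siegel-Weil formula \cite{Weil,KR} it equals a constant times $N_\tau^{n/2-1}$ times a product of local densities, plus a coefficient of a cusp form. The latter is $O(N_\tau^{n/4})$ by the trivial bound, and $O(N_\tau^{1/2+\eps})$ for $n=4$ by \cite{Blasius}.

Imposing $\fa_\by=\fa$ by M\"obius inversion preserves these error bounds and replaces the densities by those of primitive solutions. By Hensel's lemma each of these is either zero or lies between two positive constants depending on the place. At the places $w\nmid2$ other than $v$ it is positive and equal to $1+O(q_w^{1-n/2})$, and even to $1+O(q_w^{-3/2})$ if $w\nmid\beta\fa^{-2}$. If $R_\tau\cap E$ is non-empty then no density vanishes, and the first claim follows. The second follows because every $\ell$-adic integer is primitively a sum of five squares, for every prime $\ell$.
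\end{proof}

Let $L$ run over the powers $2^j$ if $v$ is real and $q_v^j$ if $v$ is finite, with $j\ge1$. We define a space $V_L$ of functions on $\p^{n-1}(k_v)$. For real $v$ it is spanned by the even spherical harmonics of degrees $0<\ell\le L$. For finite $v$ it consists of the functions which are constant on balls of radius $1/L$, have average zero under $K_v$, and vanish outside $\Omega$ if $L>L_0$. Put
\[
S_\tau(g):=\sum_{\by\in R_\tau}g(\by).
\]
The next proposition is proved in \S\ref{sievesec}. The norm is that of $L^2(\mu_v)$.

\begin{Prop}\label{sieve}
Let $I$ be a finite set of types and let $Y=\max_{\tau\in I}N_\tau$. For $g\in V_L$,
\[
\sum_{\tau\in I}N_\tau^{1-n/2}|S_\tau(g)|^2\ll L^{n-1}\Delta(I,L)\,\|g\|^2,
\]
where
\[
\Delta(I,L)=\begin{cases}
1+\min\big(L^{-2}Y,\ L^{-3}\sum_{\tau\in I}N_\tau\big)&\text{if }n\ge5,\\[3pt]
(LY)^\eps\big(1+L^{-2}\min\big(Y,\ \sum_{\tau\in I}N_\tau^{1/2}\big)\big)&\text{if }n=4.
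\end{cases}
\]
\end{Prop}

\subsection{Variance}
Let $I$ be a finite set of types, with radii $0<\psi_\tau\le1$ which are powers of $q_v$ if $v$ is finite. Suppose that each interval $(\sigma/2,\sigma]$ contains at most $J$ distinct radii. Let $F_\tau$ be the sum of the indicator functions of the balls $B(\by,\psi_\tau)$ with $\by\in R_\tau$. Let $m_\tau$ be the mean of $F_\tau$ on $\Omega$, and put $M=\sum_{\tau\in I}m_\tau$.

\begin{Prop}\label{variance}
If $n\ge5$ then
\begin{equation}\label{var}
\int_\Omega\Big|\sum_{\tau\in I}(F_\tau-m_\tau)\Big|^2d\mu_v\ll MW\log^2(2J),\qquad W=(1+M)^{2/(n-2)} .
\end{equation}
If $N_\tau\psi_\tau^2\ll1$ on $I$ then we may take $W\asymp1$ instead. If $n=4$, and $N_\tau\le Y$ and $\psi_\tau\ge1/Y$ on $I$, then the integral is $\ll(JY)^\eps M(1+M)^{2/3}$.
\end{Prop}

\begin{proof}
Discard the types with $m_\tau=0$. Let $\sigma\le1$ run over the powers of $1/2$, or of $1/q_v$ if $v$ is finite. Let $I_\sigma$ consist of the $\tau$ with $\sigma/2<\psi_\tau\le\sigma$, and let $M_\sigma$ be its contribution to $M$. Proposition \ref{count} gives
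\begin{equation}\label{mass}
m_\tau\asymp N_\tau^{n/2-1}\sigma^{n-1}\qquad(\tau\in I_\sigma),
\end{equation}
up to a factor $Y^{\pm\eps}$ if $n=4$. For finite $v$ we apply it here to the union of the balls of radius $\sigma$ which meet $\Omega$. Only finitely many sets arise in this way.

By duality it is enough to estimate $\sum_\tau\langle F_\tau,g\rangle$, where $g$ is supported on $\Omega$ and has mean zero. There is an orthogonal decomposition $g=\sum_Lg_L$ with $g_L\in V_L$. For real $v$ let $g_L$ collect the harmonics of degrees $L/2<\ell\le L$. For finite $v$ let $g_L$ be the difference between the averages of $g$ over balls of radius $1/L$ and over balls of radius $q_v/L$. These averages commute with $K_v$.

Write $t=L\sigma$. We claim that for $I'\subseteq I_\sigma$,
\begin{equation}\label{claim}
\sum_{\tau\in I'}N_\tau^{1-n/2}|\langle F_\tau,g_L\rangle|^2\ll\sigma^{n-1}\Delta(I',L)\min(t^{n-1},1,J/t)\,\|g_L\|^2 .
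\end{equation}
If $v$ is finite then $|\langle F_\tau,g_L\rangle|\ll\sigma^{n-1}|S_\tau(g_L)|$ for $t\le1$, and the inner product vanishes for $t>1$. So \eqref{claim} follows from Proposition \ref{sieve}.

If $v$ is real, let $T_\vartheta$ denote integration over balls of radius $\sin\vartheta$, where $0<\vartheta\le\pi/2$. It acts on harmonics of degree $\ell$ by a scalar $\lambda_\ell(\vartheta)$. The standard bounds for Gegenbauer polynomials \cite[\S7.32]{Szego} give
\[
\lambda_\ell(\vartheta)\ll\vartheta^{n-1}(1+\ell\vartheta)^{-n/2},\qquad
\lambda_\ell'(\vartheta)\ll\vartheta^{n-2}(1+\ell\vartheta)^{1-n/2}.
\]
We have $|\langle F_\tau,g_L\rangle|=|G_\tau(\arcsin\psi_\tau)|$, where $G_\tau(\vartheta)=S_\tau(T_\vartheta g_L)$. For a fixed $\vartheta\asymp\sigma$, Proposition \ref{sieve} applied to $T_\vartheta g_L$ and to its derivative in $\vartheta$ gives
\[
\sum_{\tau\in I'}N_\tau^{1-n/2}\Big(|G_\tau(\vartheta)|^2+\frac{\sigma^2|G_\tau'(\vartheta)|^2}{(1+t)^2}\Big)\ll\frac{\sigma^{n-1}t^{n-1}}{(1+t)^n}\,\Delta(I',L)\|g_L\|^2 .
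\]
We can let $\vartheta$ depend on $\tau$ at the cost of a factor $J$, by summing over the radii. Following Gallagher \cite{Gallagher}, we can also do so at the cost of a factor $1+t$, because
\[
\sup|G_\tau|^2\ll\int\Big(\frac{1+t}\sigma|G_\tau|^2+\frac\sigma{1+t}|G_\tau'|^2\Big)d\vartheta
\]
on an interval of length $\asymp\sigma$. Taking the better of the two proves \eqref{claim}.

Suppose now that $n\ge5$. Split $I_\sigma$ into the set $I'$ on which $N_\tau\sigma^2\le W$ and its complement $I''$. Clearly $\Delta(I',L)\le1+Wt^{-2}$. On $I''$ we have $N_\tau\sigma^3\ll m_\tau W^{-(n-4)/2}$ by \eqref{mass}, so that
\[
\Delta(I'',L)\ll1+t^{-3}MW^{-(n-4)/2}\le1+Wt^{-3}.
\]
Since $n-1\ge4$, the Cauchy-Schwarz inequality, \eqref{mass} and \eqref{claim} give
\[
\Big|\sum_{\tau\in I_\sigma}\langle F_\tau,g_L\rangle\Big|\ll(WM_\sigma)^{1/2}\min(t,1,J/t)^{1/2}\|g_L\| .
\]
The sum of $\min(t,1,J/t)^{1/2}$ over the possible values of $t$ is $O(\log2J)$. By Young's inequality, the sum of the right hand side over $\sigma$ and $L$ is therefore $\ll(WM)^{1/2}\log(2J)\|g\|$. This is \eqref{var}. If $N_\tau\psi_\tau^2\ll1$, take $W$ to be a constant for which $I''$ is always empty.

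For $n=4$ split in the same way, with $W=(1+M)^{2/3}$. On $I''$ we have $N_\tau^{1/2}\sigma^2\ll Y^\eps m_\tau W^{-1/2}$. Hence, after adjusting $\eps$, both parts have $\Delta\ll(LY)^\eps W(1+t^{-2})$. Since $L\le tY$, we can conclude as before.
\end{proof}

\subsection{Proofs of Theorems \ref{thm1} and \ref{thm2}}
If $\Psi$ is bounded then both theorems follow from the Borel-Cantelli lemma, so assume that it is not. Without changing the balls we may assume that $\psi\le1$ and, for finite $v$, that its non-zero values are powers of $q_v$. Balls of radius zero can be ignored. We use the dyadic method of \cite{Schmidt}.

Let $n\ge5$ and $i\in\N$, and consider the finitely many $T\in\{\sqrt N:N\in\N\}$ with $\Psi(T)\le2^i$. For each integer $0\le a<2^i$, mark the first and the last such $T$ with $a\le\Psi(T)\le a+1$, if there are any. Every $T$ under consideration then lies between two marked values at which $\Psi$ differs by at most $1$.

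If $v$ is finite put $\psi^\pm=\psi$. If $v$ is real, define $\psi^-\le\psi\le\psi^+$ by rounding the measure of each ball down and up to a power of $(1+2^{-i})^{-1}$. Let $\mathcal N^\pm$ and $\Psi^\pm$ be the corresponding functions. In our range $\Psi^\pm=\Psi+O(1)$, and Proposition \ref{variance} applies with $J\ll2^i$ and $W\ll W_i:=2^{2i/(n-2)}$. If $\psi(t)\ll1/t$ we may take $W_i=1$.

The marked values cut the types into at most $2^{i+1}$ consecutive groups. Arrange these in dyadic blocks, at $O(i)$ levels. Each initial segment is a union of $O(i)$ blocks, and at each level the variances of the blocks add up to $O(i^22^iW_i)$. Therefore
\[
\int_\Omega\max_{T\text{ marked}}|\mathcal N^\pm(\bx,T)-\Psi^\pm(T)|^2\,d\mu_v(\bx)\ll i^42^iW_i .
\]
By Chebyshev's inequality and the Borel-Cantelli lemma, for almost every $\bx$ the maximum is at most $i^62^iW_i$ for all large $i$. Since $\mathcal N^-\le\mathcal N\le\mathcal N^+$, and these functions are non-decreasing in $T$, we obtain
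\[
\mathcal N(\bx,T)-\Psi(T)\ll i^3(2^iW_i)^{1/2}\qquad\text{whenever }\Psi(T)\le2^i .
\]
This proves Theorem \ref{thm1}.

Now let $n=4$. There are $O(T^4)$ points of height at most $T$ by \cite{Schanuel}. So the points with $\psi(\height(\by))\le\height(\by)^{-2}$ contribute $O(1)$ to $\Psi$, and almost everywhere to $\mathcal N$, and we discard them. Repeat the argument above for each pair $(i,j)$ with $i\ll j$, restricting to $\Psi(T)\le2^i$ and $T\le2^j$. The integral of the maximum is now $O(2^{\eps j}2^{5i/3})$, and Theorem \ref{thm2} follows in the same way.\qed

\subsection{Proofs of the corollaries}
Parts (1) and (2) of Corollary \ref{cor1} are immediate from Theorem \ref{thm1} and Proposition \ref{count}. For (2), note that a sufficiently small ball is either contained in a given cell or disjoint from it. For (3), a positive proportion of the integers in $[q^2,(q+1)^2)$ lie in $Q(\bx_0)\Z_p^{\times2}$ when $q$ is large. Thus, at any place, both $\Omega$ and the whole space contain $\asymp q^{n-1}$ points with $q\le\height(\by)<q+1$. So $\Psi$ is unbounded if and only if \eqref{sum} holds.

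In Corollary \ref{cor2} the upper bounds come from the natural covering. By the Mass Transference Principle \cite[Theorem 3]{BV}, if $0<s<n-1$ and $\W_v(\psi^{s/(n-1)})$ has full measure in $\Omega$, then $\W_v(\psi)\cap\Omega$ has infinite $s$-dimensional measure. With Theorem \ref{thm1} this settles the case $n\ge5$.

For $n=4$ let $0<s<s'<\min(s_0,3)$. By Theorem \ref{thm2} it suffices to find $\theta>0$ such that
\[
\sum_{\by\in\Omega,\ \height(\by)\le T}\psi(\height(\by))^s\ge T^\theta
\]
for arbitrarily large $T$. If $\psi(\height(\by))\ge\height(\by)^{-1/3}$ for infinitely many $\by\in\Omega$, then the type of such a point already contributes at least $\height(\by)^{1-o(1)}$, by Proposition \ref{count}. Otherwise $\psi^{s'}\le\psi^s\,\height^{-(s'-s)/3}$ at all but finitely many points of $\Omega$. As the sum of $\psi^{s'}$ diverges, any $\theta<(s'-s)/3$ will do.\qed

\subsection{The projective line}\label{n=2}

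\begin{Prop}
Let $k=\Q$ and $n=2$, and let $v$ be any place. There is a function $\psi$ such that $\Psi$ is unbounded for the cell of $(1:0)$, while $\W_v(\psi)$ has at most two points.
\end{Prop}

\begin{proof}
Let $z=2+i$, or $z=3+2i$ if $v=5$, and write $z^j=a_j+ib_j$. By unique factorization in $\Z[i]$, the points of height $|z|^j$ are $(a_j:\pm b_j)$ and $(b_j:\pm a_j)$. The powers of an element of a compact group accumulate at the identity. Apply this to $z/|z|$ in the circle if $v=\infty$, and to $z$ in $(\Z[i]\otimes\Z_p)^\times$ if $v=p$. We obtain $j_1<j_2<\cdots$ along which $(a_j:b_j)\to(1:0)$. Put $\psi(|z|^{j_m})=1/m$, and $\psi=0$ elsewhere. Then $\Psi$ is unbounded and $\W_v(\psi)\subseteq\{(1:0),(0:1)\}$.
\end{proof}

\section{Projective Large Sieve}\label{sievesec}

To prove Proposition \ref{sieve} we attach to $g\in V_L$ a cusp form whose inner products with certain Poincar\'e series are essentially the sums $S_\tau(g)$. We then bound the norm of the cusp form and the correlations of the Poincar\'e series.

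\subsection{Theta functions}
Let $\A$ be the adeles of $k$ and $e=\prod e_w$ the standard character of $k\backslash\A$. We give each $k_w$ its self-dual measure, and drop the subscript from $|\cdot|_w$ when the place is clear. Let $G=\mathrm{SL}_2$, with upper triangular subgroup $\cB$ and upper unipotent subgroup $\cU$. Put
\[
\bn(b)=\begin{pmatrix}1&b\\0&1\end{pmatrix},\quad
\bbn(u)=\begin{pmatrix}1&0\\u&1\end{pmatrix},\quad
\bm(a)=\begin{pmatrix}a&0\\0&1/a\end{pmatrix},\quad
\bw(c)=\begin{pmatrix}0&-1/c\\c&0\end{pmatrix}.
\]
Let $\Sigma$ consist of $v$, the real places, and the places dividing $2$ or the discriminant of $k$.

If $n$ is odd we work on the metaplectic double cover of $G(\A)$. All functions on it are understood to be genuine, so that inner products are still integrals over quotients of $G(\A)$. The cover splits over $G(k)$, over the unipotent subgroups, and over $G(\cO_w)$ for $w\notin\Sigma$. Its cocycle is built from Hilbert symbols, which are trivial on squares, so it also splits over $\bm(k_w^{\times2})$.

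The Weil representation $\omega$ of $Q$ acts unitarily on Schwartz-Bruhat functions on $\A^n$, and commutes with the orthogonal group $\mathrm O(\A)$ of $Q$. We have
\[
\omega(\bn(b))\phi(\by)=e(bQ(\by))\phi(\by),\qquad\omega(\bm(a))\phi(\by)=\zeta|a|^{n/2}\phi(a\by),
\]
where $|\zeta|=1$, and $\zeta=1$ for squares. The operator $\omega(\bbn(u))$ multiplies the Fourier transform $\int\phi(\by)e(2\by\cdot\bz)\,d\by$ by $e(-uQ(\bz))$. The function
\[
\Theta_\phi(h):=\sum_{\by\in k^n}\omega(h)\phi(\by)
\]
is invariant under $G(k)$ on the left.

Let $\eta>0$ be a small constant. For $w\in\Sigma$ put $\eta_w=\eta$ if $w\ne v$, and put $\eta_v=\eta L^{-2}$. Let $A_w=[1,2]$ if $w$ is real and $A_w=\cO_w^{\times2}$ if $w$ is finite. Define
\[
\cC_w:=\{\bm(r)\bbn(u):r\in A_w,\ |u|\le\eta_w\}.
\]
We use the Haar measure $|r|^{-3}db\,dr\,du$ in the coordinates $\bn(b)\bm(r)\bbn(u)$, and give $\cC_w$ the measure $|r|^{-3}dr\,du$. For $w\notin\Sigma$ let $\cC_w=G(\cO_w)$, with measure one. Then $\cC=\prod\cC_w$ has $\vol\cC\asymp L^{-2}$.

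Given $g\in V_L$ we now choose $\phi=\bigotimes\phi_w$. For finite $w\ne v$ let $\phi_w$ be the indicator function of $\cO_w^n$. If $v$ is finite let $\phi_v(\by)=g(\by)$ for $|\by|_v=1$, and $\phi_v(\by)=0$ otherwise. Its Fourier transform is supported where $|\bz|\ll L$. So if $\eta$ is small then $\cC_w$ fixes $\phi_w$ at every finite place.

For the real places fix $\rho\in C_c^\infty(1,2)$ with $\int r^{n/2-3}\rho(r)\,dr=\int_1^2r^{-3}dr$. For a spherical harmonic $P$ of degree $\ell$, write $\rho P$ for the function $\rho(|\by|)P(\by/|\by|)$. Take the mean of $\omega(\kappa)(\rho P)$ over $\kappa\in\cC_w$ and restrict it to the unit sphere. This operation commutes with rotations, so the result is $c_{w,\ell}P$ for some scalar $c_{w,\ell}$. We have
\[
\|\omega(\bbn(u))(\rho P)-\rho P\|\ll|u|\,\|\nabla^2(\rho P)\|\ll|u|(1+\ell)^2\|P\|,
\]
and therefore $c_{w,\ell}=1+O(\eta_w(1+\ell)^2)$. For real $w\ne v$ put $\phi_w=c_{w,0}^{-1}\rho$. If $v$ is real and $g$ has harmonic components $g^{(\ell)}$, put $\phi_v=\sum_{\ell\le L}c_{v,\ell}^{-1}\rho g^{(\ell)}$. For small $\eta$ all these scalars lie within $1/2$ of $1$. Thus in every case $\|\phi\|\ll\|g\|$.

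\subsection{The norm of the theta function}
For a cusp form $f$ and $x\in\mathrm O(\A)$, put $\theta(f,\phi)(x)=\langle\Theta_{\phi(x^{-1}\,\cdot)},f\rangle$. We use the Rallis inner product formula for the anisotropic form $Q$, for which see \cite{Li}, \cite{Yamana} and \cite{GQT}. Let $f$ be a smooth vector in an irreducible cuspidal representation $\pi$, fixed by $G(\cO_w)$ for $w\notin\Sigma$. Let $\phi$ be the product of a function $\phi_\Sigma$ with the indicator functions of $\cO_w^n$ for $w\notin\Sigma$. Then
\begin{equation}\label{rallis}
\int_{\mathrm O(k)\backslash\mathrm O(\A)}|\theta(f,\phi)|^2=C\,\mathcal L(\pi)\int_{G(k_\Sigma)}\langle\omega(h)\phi_\Sigma,\phi_\Sigma\rangle\overline{\langle\pi(h)f,f\rangle}\,dh,
\end{equation}
provided that the local integrals converge absolutely. Here $C$ depends only on $k,n,\Sigma$. The factor $\mathcal L(\pi)$ is the value at $n/2-1$ of the standard $L$-function of $\pi$, twisted by the quadratic character attached to $Q$, with the Euler factors in $\Sigma$ removed. Moreover, vectors in orthogonal representations have orthogonal lifts. (The formula extends from $K$-finite to smooth vectors by continuity.)

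\begin{Prop}\label{norm}
The function $\Theta_\phi$ is cuspidal. We have $\|\Theta_\phi\|^2\ll L^{n-3}\|g\|^2$ for $n\ge5$, and $\|\Theta_\phi\|^2\ll L^{1+\eps}\|g\|^2$ for $n=4$.
\end{Prop}

\begin{proof}
Since $Q$ is anisotropic, the constant term of $\Theta_\phi$ is $\omega(h)\phi(\mathbf 0)$. This is unchanged if we average $\phi$ under $K_v$, so it is zero.

At a real place, a function $\rho P$ with $P$ of degree $\ell$ generates the holomorphic discrete series of weight $n/2+\ell$. Hence for real $v$ the different degrees give orthogonal theta functions, and we may assume that $g$ has a single degree $\ell$.

Let $\mathcal E$ be the space obtained from $\phi$ by varying $\phi_v$ as follows. If $v$ is real, it runs over all $\rho P$ with $P$ of degree $\ell$. If $v$ is finite, it runs over the span of the indicator functions of the sets
\[
\{\by:|\by|_v=1,\ \by\in B\},
\]
where $B$ is a ball of radius $1/L$, contained in $\Omega$ if $L>L_0$. Choose an orthonormal basis $\phi^{(i)}$ of $\mathcal E$. For finite $v$ we take it to consist of multiples of these indicator functions. We have $\dim\mathcal E\ll\ell^{n-2}$ and $\dim\mathcal E\ll L^{n-1}$ in the two cases.

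Put $f=\Theta_\phi$. The space $\mathcal E$ is stable under the compact open subgroup $\prod_wK_w$ of $\mathrm O(\A)$. So $\sum_i|\theta(f,\phi^{(i)})|^2$ is invariant under this subgroup, and
\[
\|f\|^4=|\theta(f,\phi)(1)|^2\le\|\phi\|^2\sum_i|\theta(f,\phi^{(i)})(1)|^2\ll\|g\|^2\sum_i\int|\theta(f,\phi^{(i)})|^2 .
\]
Decompose $f$ orthogonally among irreducible representations $\pi$, and apply \eqref{rallis}. We get
\begin{equation}\label{reduction}
\|f\|^2\ll\|g\|^2\,\dim\mathcal E\ \max_{\pi,i}\ |\mathcal L(\pi)|\prod_{w\in\Sigma}Z_w .
\end{equation}
Here $Z_w$ is the norm of the Hermitian form on $\pi_w$ given by the local integral in \eqref{rallis}, for the component of $\phi^{(i)}$ at $w$ normalized to be a unit vector. At finite places the form may be restricted to the vectors of the same level as $f$.

Each $\pi$ corresponds to a cuspidal holomorphic representation $\Pi$ of $\mathrm{GL}_2(\A)$, whose weights are at least $2$ and all of the same parity. For even $n$ this is by restriction, and for odd $n$ by the Shimura correspondence \cite{Wald}. By Blasius \cite[Theorem 1]{Blasius}, $\Pi$ is tempered at every finite place. Thus the $L$-function has degree at most $3$ and unitary Satake parameters, and $\mathcal L(\pi)\ll1$ for $n\ge5$. For $n=4$ it is the adjoint $L$-function of $\Pi$ at $1$. Its analytic conductor is $L^{O(1)}$, so $\mathcal L(\pi)\ll L^\eps$ by convexity.

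At a real place of weight $n/2+\ell$ the formal degree is $\asymp1+\ell$. The Schur orthogonality relations and the Cauchy-Schwarz inequality then give $Z_w\ll(1+\ell)^{-1}$, where $\ell=0$ for $w\neq v$.

At a finite place let $\|h\|$ be the largest module of an entry of $h$. The set $\|h\|\le X$ has measure $O(X^2)$. By the Cartan decomposition, a matrix coefficient of the Weil representation in $m$ variables, at a fixed Schwartz-Bruhat function, is $O(\|h\|^{-m/2})$. Let $n\ge5$ for the moment, and bound the coefficient of $\pi_w$ trivially. It follows that $Z_w\ll1$ for $w\ne v$, and also for $w=v$ if $L\le L_0$. In view of \eqref{reduction} it remains to prove that
\begin{equation}\label{local}
\int_{G(k_v)}|\langle\omega(h)\varphi,\varphi\rangle|\,dh\ll L^{-2}
\end{equation}
when $v$ is finite, $L>L_0$, and $\varphi$ is the normalized indicator function attached to a ball in $\Omega$.

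Since $K_v$ is transitive on $\Omega$, we may take the ball to be $B(\bx_0,1/L)$. Let $\Lambda$ be the orthogonal projection of $\cO_v^n$ to $\bx_0^\perp$, and let $|\lambda|=1/L$. As $L_0$ is large, the support of $\varphi$ is $\cO_v^\times\bx_0+\lambda\Lambda$. Accordingly we have factorizations $\omega=\omega_1\otimes\omega_2$ and $\varphi=\varphi_1\otimes\varphi_2$ into unit vectors, with $\varphi_1$ independent of $L$. Write $h=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$. Conjugating by $\bm(\lambda)$ to remove the dependence of $\varphi_2$ on $L$, we find that
\begin{equation}\label{coeff}
|\langle\omega(h)\varphi,\varphi\rangle|\ll\|h\|^{-1/2}\max\big(|a|,\,|d|,\,L^{-2}|b|,\,L^2|c|\big)^{-(n-1)/2}.
\end{equation}

Next we show that, for $a\ne0$, the coefficient vanishes unless $|b|\ll\max(1,|a|)$. We have $h=\bbn(c/a)\bm(a)\bn(b/a)$. The Fourier transform of $\omega_1(\bbn(-c/a))\varphi_1$ is supported in a fixed bounded set. The Fourier transform of $\omega_1(\bm(a)\bn(b/a))\varphi_1$ at a point $z$ of that set is a multiple of
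\[
\int_{\cO_v^\times}e_v\big(Q(\bx_0)(bs^2+2zs)/a\big)\,ds .
\]
Suppose that $|b|$ is large compared with both $1$ and $|a|$. Average over the shifts $s\mapsto s+s'$ with $|s'|\le C_1|a/b|$, for a suitable constant $C_1$. The term in $s'^2$ does not affect the integrand, and the linear term is a non-trivial character of $s'$. So the integral is zero, as required.

On the region $|a|\ge1$ use the Haar measure $|a|^{-1}da\,db\,dc$. By \eqref{coeff} and the restriction on $b$, this region contributes to \eqref{local} at most a constant times
\[
\int_{|a|\ge1}|a|^{-1/2}\int_{k_v}\max(|a|,L^2|c|)^{-(n-1)/2}\,dc\,da\ll L^{-2}\int_{|a|\ge1}|a|^{1-n/2}da\ll L^{-2}.
\]
The region $|d|\ge1$ contributes the same amount, by the symmetry $h\mapsto h^{-1}$. If $|a|,|d|<1$ then $|bc|=1$, so that $|c|\gg1$ on the support. With the Haar measure $|c|^{-1}da\,dc\,dd$, this region contributes $O(L^{1-n})$. This proves \eqref{local}.

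For $n=4$ the integrals at the finite places diverge only logarithmically. The representation $\pi_w$ is tempered, and the vectors in question are fixed by a subgroup of index $L^{O(1)}$ in $G(\cO_w)$. By \cite{CHH} their normalized matrix coefficients are $\ll L^{O(1)}\|h\|^{-1/2}$. Interpolating with the trivial bound gives $\ll L^\eps\|h\|^{-\eps'}$ for some $\eps'>0$. With this factor the same integrals converge, at the cost of a factor $L^{O(\eps)}$.
\end{proof}

\subsection{Poincar\'e series}
For each type $\tau$ fix a representative $(\beta,\fa)$. Choose an idele $\alpha$ whose finite part generates $\fa^{-1}$ and which equals $\beta^{-1/2}$ at each real place. Put $\nu=\beta\alpha^2$. Then $|\alpha|=N_\tau^{-1/2}$, and $\nu_w$ is $1$ at the real places and integral at the finite ones. Define $\Phi_w$ by
\[
\Phi_w(\bn(b)\kappa)=(\vol\cC_w)^{-1/2}e_w(\nu_wb)\qquad(b\in k_w,\ \kappa\in\cC_w),
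\]
and let it vanish over the complement of $\cU(k_w)\cC_w$. Put
\[
\Phi_\tau(h)=|\alpha|\,\Big(\bigotimes_w\Phi_w\Big)(\bm(\alpha)^{-1}h),\qquad
P_\tau(h)=\sum_{\xi\in\cU(k)\backslash G(k)}\Phi_\tau(\xi h).
\]
Then $\Phi_\tau(\bn(b)h)=e(\beta b)\Phi_\tau(h)$, and $\Phi_\tau$ has norm one on $\cU(k)\backslash G(\A)$.

Let $a_\tau$ be the sum of $g(\by)$ over the $\by\in\fa^n$ with $Q(\by)=\beta$, subject for finite $v$ to the condition that $\fa_\by\fa^{-1}$ is prime to $v$. Unfolding $P_\tau$, and using our choice of $\phi$, gives
\begin{equation}\label{unfold}
\begin{split}
|\langle\Theta_\phi,P_\tau\rangle|&=\frac{|\alpha|^{n/2-1}}{(\vol\cC)^{1/2}}\Big|\sum_{Q(\by)=\beta}\int_\cC\omega(\kappa)\phi(\alpha\by)\,d\kappa\Big|\\
&=(\vol\cC)^{1/2}N_\tau^{1/2-n/4}|a_\tau|.
\end{split}
\end{equation}
If $v$ is finite, $L>L_0$ and $a_\tau\ne0$, then $|\nu_v|=|Q(\bx_0)|$. Thus every type with $a_\tau\ne0$ satisfies
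\begin{equation}\label{nu}
|\nu_v|\gg1\quad\text{or}\quad L\ll1 .
\end{equation}

\begin{Prop}\label{gram}
Let $I$ be a finite set of types satisfying \eqref{nu}. For all complex numbers $b_\tau$,
\[
\Big\|\sum_{\tau\in I}b_\tau P_\tau\Big\|^2\ll\Delta(I,L)\sum_{\tau\in I}|b_\tau|^2 .
\]
\end{Prop}

\begin{proof}
We use primes for the data attached to a second type $\tau'$. By the Bruhat decomposition,
\begin{equation}\label{bruhat}
\langle P_\tau,P_{\tau'}\rangle=\sum_{t\in k^\times}\langle\Phi_\tau(\bm(t)\,\cdot),\Phi_{\tau'}\rangle+\sum_{c\in k^\times}\int_{G(\A)}\Phi_\tau(\bw(c)h)\overline{\Phi_{\tau'}(h)}\,dh,
\end{equation}
where the inner products on the right are over $\cU(k)\backslash G(\A)$. A term of the first sum vanishes unless $\beta'=t^2\beta$, by comparing characters, and unless $\fa'=t\fa$, by comparing supports. So the first sum is zero for $\tau\ne\tau'$, and at most $2$ in absolute value for $\tau=\tau'$.

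\smallskip
\emph{The bound in terms of $Y=\max N_\tau$.} The function
\[
\Phi(h)=\sum_{\tau\in I}b_\tau\sum_{t\in k^\times}\Phi_\tau(\bm(t)h)
\]
is defined on $\cB(k)\backslash G(\A)$. By what we have just seen, $\|\Phi\|^2\le2\sum|b_\tau|^2$. Also $\sum b_\tau P_\tau(h)$ is the sum of $\Phi(\xi h)$ over $\xi\in\cB(k)\backslash G(k)$. We claim that this sum has $O(1+Y/L^2)$ non-zero terms for each $h$. The Cauchy-Schwarz inequality and unfolding then give the proposition with $1+Y/L^2$ in place of $\Delta$.

Take two such cosets, with representatives $\xi$ and $\xi'$ for which $\Phi_\tau(\xi h)$ and $\Phi_{\tau'}(\xi'h)$ are non-zero. The bottom row of $\xi h$ is $\alpha_w^{-1}r_w^{-1}(u_w,1)$ at $w\in\Sigma$, with $r_w\in A_w$ and $|u_w|\le\eta_w$. At the other places it is $\alpha_w^{-1}$ times an integral vector. The determinant of the bottom rows of $\xi h$ and $\xi'h$ equals that of the bottom rows of $\xi$ and $\xi'$, which lies in $k^\times$. By the product formula,
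\[
1\le Y\prod_{w\in\Sigma}|u_w-u_w'| .
\]
Fix a real place $w_0$. Since $\prod\eta_w\asymp L^{-2}$, we deduce that $|u_{w_0}-u'_{w_0}|\gg\eta_{w_0}L^2/Y$. All the numbers $u_{w_0}$ lie in $[-\eta_{w_0},\eta_{w_0}]$, and the claim follows.

\smallskip
\emph{The other bound.} Fix $c$ and put $\gamma=c\alpha\alpha'$. Then $\bm(\alpha)^{-1}\bw(c)\bm(\alpha')$ lies over $\bw(\gamma)$, and $|\gamma|=|\alpha\alpha'|$ by the product formula. So the term indexed by $c$ in \eqref{bruhat} is $\pm\prod_w\cI_w$, where
\[
\cI_w=|\gamma_w|\int_{G(k_w)}\Phi_w(\bw(\gamma_w)h)\overline{\Phi_w'(h)}\,dh .
\]
We estimate these factors, dropping the subscript $w$ from $\gamma$, $\nu$ and $\nu'$.

For $w\notin\Sigma$ we have $\cI_w=|\gamma|\int\Phi_w(\bw(\gamma)\bn(b))e_w(-\nu'b)\,db$. The integrand vanishes unless the bottom row $(\gamma,\gamma b)$ has norm one. Hence $\cI_w=0$ unless $|\gamma|\le1$, and $|\cI_w|\le1$ always. If $n=4$ and $|\gamma|<1$ then $\cI_w$ is $|\gamma|$ times a Kloosterman sum modulo $\gamma$. The Weil bound then gives $|\cI_w|\le2|\gamma/\nu|^{1/2}$.

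For $w\in\Sigma$ write $h=\bn(b)\bm(r')\bbn(u)$ with $r'\in A_w$. From the bottom row, $\Phi_w(\bw(\gamma)h)$ vanishes unless $b=r'/(r\gamma)$ for some $r\in A_w$. In that case
\[
\bw(\gamma)h=\bn\Big(-\frac r{r'\gamma}\Big)\bm(r)\,\bbn(u+rr'\gamma).
\]
On the double cover this holds up to a sign, which does not depend on $r$ and $r'$ because they are squares. Changing variables from $b$ to $r$, we obtain
\[
\cI_w=\pm\int_{A_w}\int_{A_w}\chi(rr'\gamma)\,e_w\Big(-\frac{\nu r/r'+\nu'r'/r}\gamma\Big)\frac{dr\,dr'}{|rr'|^2},
\]
where $\chi(x)$ is the measure of $\{u:|u|\le\eta_w,\ |u+x|\le\eta_w\}$ divided by $\vol\cC_w$. We claim that
\begin{equation}\label{kloost}
\cI_w=0\ \text{ unless }|\gamma|\le2\eta_w,\qquad\cI_w\ll\min(1,|\gamma/\nu|^{1/2}).
\end{equation}
Only the bound by $|\gamma/\nu|^{1/2}$ needs proof, and we may assume that $|\gamma|<|\nu|$.

If $w$ is real then $\nu=\nu'=1$. The phase has second derivative $\asymp1/|\gamma|$ in $r$, and the amplitude is bounded and monotone. So the bound follows from van der Corput's lemma. If $w$ is finite then the amplitude is constant, and we must estimate
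\[
\int_{A_w}e_w\big(-(\nu/x+\nu'x)/\gamma\big)\,dx .
\]
Average over the shifts $x\mapsto x+s$ with $|s|\le c_1|\gamma/\nu|^{1/2}$, where $c_1$ is a small constant. The terms of order two and higher in $s$ do not affect the integrand. The linear term restricts $x$ to the set where $|\nu'/\nu-x^{-2}|\ll|\gamma/\nu|^{1/2}$, which has measure $O(|\gamma/\nu|^{1/2})$. This proves \eqref{kloost}.

The $c$ which contribute to \eqref{bruhat} therefore lie in an adelic box, centred at $0$, of volume $\asymp L^{-2}(N_\tau N_{\tau'})^{1/2}$. The number of non-zero elements of $k$ in such a box is at most a constant times its volume. By \eqref{nu} and \eqref{kloost} we have $\cI_v\ll1/L$. Hence the sum over $c$ is
\[
\ll L^{-3}(N_\tau N_{\tau'})^{1/2}.
\]
With the Cauchy-Schwarz inequality this completes the proof for $n\ge5$.

For $n=4$ let $\fe$ be the greatest common divisor of the integral ideals generated by $\gamma$ and $\nu$. Multiply the local bounds at all places, and recall that $|\gamma|=(N_\tau N_{\tau'})^{-1/2}$. Using the divisor bound, we find that the term indexed by $c$ is $\ll(N_\tau N_{\tau'})^{-1/4+\eps}(\Nm\fe)^{1/2}$. By \eqref{nu}, requiring $\fe$ to divide $\gamma$ reduces the volume of the box by a factor $\gg\Nm\fe$. Summing over the divisors $\fe$ of $\nu$, we see that the sum over $c$ is $\ll L^{-2}(N_\tau N_{\tau'})^{1/4+2\eps}$. The Cauchy-Schwarz inequality again completes the proof.
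\end{proof}

\subsection{Proof of Proposition \ref{sieve}}
Let $n\ge5$. Apply Proposition \ref{gram} to the $\tau\in I$ with $a_\tau\ne0$. By duality, \eqref{unfold} and Proposition \ref{norm},
\begin{equation}\label{imprim}
\sum_{\tau\in I}N_\tau^{1-n/2}|a_\tau|^2\ll L^2\Delta(I,L)\|\Theta_\phi\|^2\ll L^{n-1}\Delta(I,L)\|g\|^2 .
\end{equation}
For $n=4$ the same holds after adjusting $\eps$.

Each point of $R_\tau$ has exactly two representatives with $Q(\by)=\beta$ and $\fa_\by=\fa$. So M\"obius inversion gives
\[
2N_\tau^{1/2-n/4}S_\tau(g)=\sum_\fe\mu(\fe)(\Nm\fe)^{1-n/2}\,N_{\tau/\fe}^{1/2-n/4}a_{\tau/\fe}.
\]
Here $\fe$ runs over the integral ideals with $\fe^2\mid\beta\fa^{-2}$, prime to $v$ if $v$ is finite, and $\tau/\fe$ is the class of $(\beta,\fa\fe)$. For fixed $\fe$ the map $\tau\mapsto\tau/\fe$ is injective and does not increase norms, so it does not increase $\Delta$. We may therefore apply \eqref{imprim} for each $\fe$ and use Minkowski's inequality. The sum of $(\Nm\fe)^{1-n/2}$ is $O(1)$ for $n\ge5$ and $O(\log2Y)$ for $n=4$, and the proposition follows.\qed

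\begin{thebibliography}{99}

\bibitem{BV} V. Beresnevich and S. Velani, \emph{A mass transference principle and the Duffin-Schaeffer conjecture for Hausdorff measures}, Ann. of Math. 164 (2006), 971--992.

\bibitem{Blasius} D. Blasius, \emph{Hilbert modular forms and the Ramanujan conjecture}, in Noncommutative geometry and number theory, Vieweg, 2006, 35--56.

\bibitem{BRS} J. Bourgain, Z. Rudnick and P. Sarnak, \emph{Spatial statistics for lattice points on the sphere I: individual results}, Bull. Iranian Math. Soc. 43 (2017), 361--386.

\bibitem{CV} K.-K. Choi and J. D. Vaaler, \emph{Diophantine approximation in projective space}, in Number theory (Ottawa, 1996), CRM Proc. Lecture Notes 19, 1999, 55--65.

\bibitem{CHH} M. Cowling, U. Haagerup and R. Howe, \emph{Almost $L^2$ matrix coefficients}, J. Reine Angew. Math. 387 (1988), 97--110.

\bibitem{DI} J.-M. Deshouillers and H. Iwaniec, \emph{Kloosterman sums and Fourier coefficients of cusp forms}, Invent. Math. 70 (1982), 219--288.

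\bibitem{DS} R. J. Duffin and A. C. Schaeffer, \emph{Khintchine's problem in metric Diophantine approximation}, Duke Math. J. 8 (1941), 243--255.

\bibitem{Gallagher} P. X. Gallagher, \emph{The large sieve}, Mathematika 14 (1967), 14--20.

\bibitem{GQT} W. T. Gan, Y. Qiu and S. Takeda, \emph{The regularized Siegel-Weil formula (the second term identity) and the Rallis inner product formula}, Invent. Math. 198 (2014), 739--831.

\bibitem{GH} A. Ghosh and A. Haynes, \emph{Projective metric number theory}, J. Reine Angew. Math. 712 (2016), 39--50; numbering as in arXiv:1112.0128.

\bibitem{Haynes} A. Haynes, \emph{The metric theory of $p$-adic approximation}, Int. Math. Res. Not. 2010, 18--52.

\bibitem{Iwaniec} H. Iwaniec, \emph{Spectral methods of automorphic forms}, 2nd ed., Amer. Math. Soc., 2002.

\bibitem{KM} D. Koukoulopoulos and J. Maynard, \emph{On the Duffin-Schaeffer conjecture}, Ann. of Math. 192 (2020), 251--307.

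\bibitem{KL} S. Kristensen and M. L. Laursen, \emph{The $p$-adic Duffin-Schaeffer conjecture}, arXiv:2110.02598.

\bibitem{KR} S. Kudla and S. Rallis, \emph{On the Weil-Siegel formula}, J. Reine Angew. Math. 387 (1988), 1--68.

\bibitem{Li} J.-S. Li, \emph{Non-vanishing theorems for the cohomology of certain arithmetic quotients}, J. Reine Angew. Math. 428 (1992), 177--217.

\bibitem{Palmer} M. Palmer, \emph{The Duffin-Schaeffer theorem in number fields}, arXiv:1610.07322.

\bibitem{PV} A. D. Pollington and R. C. Vaughan, \emph{The $k$-dimensional Duffin and Schaeffer conjecture}, Mathematika 37 (1990), 190--200.

\bibitem{Sardari} N. T. Sardari, \emph{The Siegel variance formula for quadratic forms}, arXiv:1904.08041.

\bibitem{Schanuel} S. Schanuel, \emph{Heights in number fields}, Bull. Soc. Math. France 107 (1979), 433--449.

\bibitem{Schmidt} W. M. Schmidt, \emph{A metrical theorem in Diophantine approximation}, Canad. J. Math. 12 (1960), 619--631.

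\bibitem{Szego} G. Szeg\H{o}, \emph{Orthogonal polynomials}, 4th ed., Amer. Math. Soc., 1975.

\bibitem{Wald} J.-L. Waldspurger, \emph{Correspondance de Shimura}, J. Math. Pures Appl. 59 (1980), 1--132.

\bibitem{Weil} A. Weil, \emph{Sur la formule de Siegel dans la th\'eorie des groupes classiques}, Acta Math. 113 (1965), 1--87.

\bibitem{Yamana} S. Yamana, \emph{L-functions and theta correspondences}, Invent. Math. 196 (2014), 651--732.

\end{thebibliography}

\end{document}
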